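\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=6em]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{setup}[lemma]{Setup}
\numberwithin{equation}{section}

\title{Morphisms from Fermat curves to curves of genus at least $2$}
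\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_n$ be the complex Fermat curve of degree $n$. We classify the non-constant morphisms from $F_n$ to curves of genus $\geq2$, for all $n$ at once, apart from those onto finitely many exceptional curves. Each of them is the quotient by a group of automorphisms, unless $n$ is even and the morphism factors through an explicit curve of gonality at most $4$. For prime $n\geq 23$ we show that there are no exceptions: every such morphism is a quotient map.
\end{abstract}

\maketitle

\section{Introduction}

The Fermat curve $F_n$ is the smooth projective plane curve with affine equation
\[x^n+y^n=1.\]
Its genus is $(n-1)(n-2)/2$, and for $n\geq4$ its automorphism group is $\mu_n^2\rtimes S_3$ \cite{Tzermias}. If $k\mid n$, then raising the coordinates to the power $n/k$ gives a morphism $F_n\to F_k$. Throughout the paper we work over $\C$, and morphisms of curves are non-constant.

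What is known about morphisms $F_n\to Y$ depends on the genus of $Y$. For $Y=\PP^1$, Noether's theorem on smooth plane curves says that the least degree is $n-1$. For $g(Y)=1$ the problem is that of finding the elliptic factors of the Jacobian $J(F_n)$. This Jacobian has complex multiplication, and its decomposition was studied by Koblitz and Rohrlich \cite{KR} and by Aoki \cite{Aoki}.

Here we consider targets of genus $\geq2$. For a single source curve there is a classical finiteness result.

\begin{theorem}[De Franchis--Severi, see \cite{Kani}]\label{thm:dFS}
The function field of a complex curve has only finitely many subfields that contain $\C$ and have genus $\geq2$.
\end{theorem}

Baker, Gonz\'alez-Jim\'enez, Gonz\'alez and Poonen used Aoki's work to obtain a version for Fermat curves that is uniform in $n$. Over $\C$ it reads as follows.

\begin{theorem}[{\cite[Section 9]{BGGP}}]\label{thm:BGGP}
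For each $h\geq2$, only finitely many curves of genus $h$ are dominated by a Fermat curve.
\end{theorem}

Neither theorem says which curves and morphisms occur. The obvious ones are the \emph{quotient maps}, by which we mean the morphisms $F_n\to F_n/H\cong Y$ with $H\subseteq\Aut(F_n)$. Equivalently, these are the morphisms that are Galois coverings. The decomposition of the Jacobian does not decide whether there are others. Its simple factors are repeated, so $J(F_n)$ has infinitely many abelian subvarieties, and one has to find out which of them come from curves.

Our first main result answers this question in prime degree, with six primes left over.

\begin{theorem}\label{thm:prime}
Let $p\geq23$ be a prime. Then every morphism from $F_p$ to a curve of genus $\geq2$ is a quotient map.
\end{theorem}

In even degree there is another source of morphisms. For even $n$, let $D_n$ be the smooth projective model of
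\[u^2=1+z^{n/2},\qquad v^2=1-z^{n/2}.\]
It has degree $4$ over the $z$-line, and there is a morphism
\begin{equation}\label{eq:Dn}
F_n\to D_n,\qquad (z,u,v)=\bigl(4^{1/n}xy,\ x^{n/2}+y^{n/2},\ x^{n/2}-y^{n/2}\bigr).
\end{equation}
Our second main result shows that everything else comes from a single Fermat curve.

\begin{theorem}\label{thm:main}
There is a positive integer $n_0$ with the following property. Let $n\geq4$ and let $f:F_n\to Y$ be a morphism to a curve of genus $\geq2$. Then at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $f$ is a quotient map.
\item $n$ is even and $f$ is a quotient map followed by a morphism of degree $2$. After composition with an automorphism of $F_n$, it factors through \eqref{eq:Dn}.
\item $f$ factors through $F_n\to F_{\gcd(n,n_0)}$.
\end{enumerate}
\end{theorem}

Case (b) contains non-Galois morphisms onto curves of arbitrarily large genus, see Remark \ref{rem:example}. Its targets have gonality at most $4$ by \cite[Proposition A.1]{Poonen}. The targets in case (c) are all dominated by $F_{n_0}$, so Theorem \ref{thm:dFS} gives the following corollary.

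\begin{corollary}\label{cor:main}
Up to isomorphism, all but finitely many curves of genus $\geq2$ that are dominated by a Fermat curve are either of the form $F_n/H$, or have gonality at most $4$ and are the quotient of some $F_n/H$ by an involution. If $n$ is coprime to $2n_0$, then every morphism from $F_n$ to a curve of genus $\geq2$ is a quotient map.
\end{corollary}

We do not compute $n_0$, and we do not determine the finitely many exceptional curves.

As in the work of Howard and Sommese \cite{HS} and Kani \cite{Kani} on Theorem \ref{thm:dFS}, we attach to a morphism a correspondence and an endomorphism of the Jacobian. We then move the components of this correspondence by automorphisms. The intersection numbers with the translates define a function on a finite abelian group. This function is bounded above because distinct curves meet non-negatively, and complex multiplication forces its Fourier transform to have small support. The two properties together imply that each component has a large stabilizer, and Kummer theory then identifies the morphism.

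The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:previous} recalls the decomposition of $J(F_n)$ and bounds the number of times a CM type can repeat.
\item Section \ref{sec:correspondences} studies the correspondences attached to a morphism $F_n\to Y$.
\item Section \ref{sec:prime} contains the proof of Theorem \ref{thm:prime}.
\item Section \ref{sec:general} contains the proof of Theorem \ref{thm:main}, followed by an example and a discussion of the remaining cases.
\end{itemize}

\section{Previous results on Jacobians of Fermat curves}\label{sec:previous}

Put $t=x^n$, so that $\C(F_n)=\C(t^{1/n},(1-t)^{1/n})$. The six M\"obius transformations that permute $0,1,\infty$ will be called \emph{anharmonic}. Their field of invariants is generated by
\[j=\frac{(t^2-t+1)^3}{t^2(1-t)^2},\]
and $\C(F_n)/\C(j)$ is Galois with group $\mu_n^2\rtimes S_3$. Hence, for $n\geq 4$, a morphism $F_n\to Y$ is a quotient map if and only if $j\in\C(Y)$.

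Let $X$ be a curve of genus $g$ with $\C(t)\subseteq\C(X)\subseteq\C(F_n)$, and let $G$ be the abelian group $\Gal(\C(X)/\C(t))$. Consider the compact torus
\[\TT=\{(\alpha_0,\alpha_1,\alpha_\infty)\in(\R/\Z)^3:\alpha_0+\alpha_1+\alpha_\infty=0\}.\]
We view its elements as divisors on $\PP^1$ with coefficients in $\R/\Z$, supported on $0,1,\infty$. For a character $\alpha$ of $G$, choose $u_\alpha\in\C(X)^\times$ with $\gamma^*u_\alpha=\alpha(\gamma)u_\alpha$ for all $\gamma\in G$. Then $u_\alpha^n\in\C(t)$, and by Kummer theory the map
\[\alpha\longmapsto\tfrac1n\divi(u_\alpha^n)\bmod\Z\]
identifies the character group $\widehat G$ with a finite subgroup of $\TT$.

Let $\TT'$ be the set of torsion points of $\TT$ with three non-zero coordinates, and write $\{a\}$ for the fractional part of $a$. The following description is classical. It is stated for $F_n$ in \cite{Gross,KR}, and follows for $X$ by taking invariants.

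\begin{proposition}\label{prop:decomposition}
We have $H^1(X,\C)=\bigoplus_{\alpha\in\widehat G\cap\TT'}H_\alpha$, where $H_\alpha$ is a line on which $G$ acts by $\alpha$. The line $H_\alpha$ has Hodge type $(1,0)$ if $\{\alpha_0\}+\{\alpha_1\}+\{\alpha_\infty\}=1$, and type $(0,1)$ if this sum is $2$. In particular, $2g\leq|G|$.
\end{proposition}

\begin{definition}
For $0\neq a\in\Q/\Z$, define the function $B_a$ on $\widehat\Z^\times$ by $B_a(r)=\{ra\}-\frac12$. The \emph{CM type} of $\alpha\in\TT'$ is the function
\[\Phi_\alpha=B_{\alpha_0}+B_{\alpha_1}+B_{\alpha_\infty}:\widehat\Z^\times\to\{\pm\tfrac12\}.\]
We write $\alpha\sim\beta$ if $\Phi_\alpha=\Phi_\beta$, and call the equivalence classes of $\sim$ simply \emph{classes}.
\end{definition}

The lines $H_\alpha$ are orthogonal for the Hodge inner product $\int_X\omega\wedge *\overline\eta$. Choose a unit vector in each of them. For an endomorphism $T$ of $H^1(X,\C)$, let $T_{\alpha\beta}$ be the matrix entry of the component $H_\beta\to H_\alpha$.

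\begin{lemma}\label{lem:blocks}
Let $T$ be an endomorphism of the Hodge structure $H^1(X,\Q)$. If $T_{\alpha\beta}\neq0$, then $T_{r\alpha,r\beta}\neq0$ for all $r\in\widehat\Z^\times$, and $\alpha\sim\beta$.
\end{lemma}

\begin{proof}
Take an automorphism of $\C$ that raises roots of unity to the power $r$. Its action on $H^1(X,\Q)\otimes\C$ commutes with $T$ and sends $H_\alpha$ to $H_{r\alpha}$. This gives the first claim. Since $T$ preserves Hodge types, $H_{r\alpha}$ and $H_{r\beta}$ have the same type for every $r$, which is the second claim.
\end{proof}

The coincidences between CM types were classified by Koblitz and Rohrlich \cite{KR} for $n$ prime to $6$, and by Aoki \cite{Aoki} for general $n$ outside a finite set. We need only the next two lemmas, which are much weaker than their results. We include direct proofs.

\begin{lemma}\label{lem:primeclasses}
Let $\alpha,\beta\in\TT'$ have the same odd prime order $p$. If $\alpha\sim\beta$, then $\beta$ is obtained from $\alpha$ by permuting the coordinates.
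\end{lemma}

\begin{proof}
Write $\alpha_i=a_i/p$ and $\beta_i=b_i/p$. For an odd Dirichlet character $\chi$ modulo $p$, the sum $\sum_rB_{a/p}(r)\overline\chi(r)$ equals $\chi(a)$ times a generalized Bernoulli number, which is non-zero because $L(1,\chi)\neq0$. Hence $\sum_i\chi(a_i)=\sum_i\chi(b_i)$ for all odd $\chi$. It follows that the multiset consisting of the $a_i$ and the $-b_i$ equals the multiset consisting of the $-a_i$ and the $b_i$. We never have $a_i\equiv-a_k\pmod p$, so the $a_i$ are a permutation of the $b_i$.
\end{proof}

\begin{lemma}\label{lem:M}
There is an absolute constant $M\geq1$ such that every class in $\TT'$ has at most $M$ elements.
\end{lemma}

\begin{proof}
Give $\widehat\Z^\times$ its Haar probability measure. Write $e(a)=e^{2\pi ia}$, and let $\|a\|$ be the distance from $a$ to $\Z$. If $a\in\Q/\Z$ has order $N$, then
\begin{equation}\label{eq:ramanujan}
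\int e(ra)\,dr=\frac{\mu(N)}{\varphi(N)}.
\end{equation}
By Weyl's criterion, $ra$ becomes equidistributed in $\R/\Z$ as $N\to\infty$. Also $\|ra\|\geq1/N$ when $a\neq0$. These two facts give
\begin{equation}\label{eq:small}
\lim_{\varepsilon\to0}\ \sup_{a\neq0}\ \operatorname{meas}\{r:\|ra\|<\varepsilon\}=0.
\end{equation}

We claim that for every $\delta>0$ and $a\neq0$, the number of $b\neq0$ with $|\langle B_a,B_b\rangle|\geq\delta$ is bounded in terms of $\delta$ alone. The Fej\'er means of $\{\cdot\}-\frac12$ are bounded by $\frac12$ and converge uniformly outside every neighbourhood of $0$. By \eqref{eq:small}, one of them, say $Q(a)=\sum_{0<|k|\leq k_0}c_ke(ka)$, has the property that $r\mapsto Q(ra)$ is within $\delta/2$ of $B_a$ in $L^2$ for all $a\neq0$. If $|\langle B_a,B_b\rangle|\geq\delta$, then \eqref{eq:ramanujan} gives
\[\sum_{k,l}\frac{|c_kc_l|}{\varphi(\ord(ka-lb))}\geq\frac\delta2.\]
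So the order of $ka-lb$ is bounded in terms of $\delta$ for some $0<|k|,|l|\leq k_0$. This leaves a bounded number of choices for $b$, as claimed.

Now fix $\alpha$ and let $\beta\sim\alpha$. Since $\langle\Phi_\alpha,\Phi_\beta\rangle=\frac14$, one of the nine products $\langle B_{\alpha_i},B_{\beta_k}\rangle$ is at least $\frac1{36}$. After permuting the coordinates of $\beta$, there are therefore boundedly many choices for $\beta_0$. The function
\[\xi=\Phi_\alpha-B_{\beta_0}=B_{\beta_1}+B_{\beta_\infty}\]
satisfies $|\xi(r)|\geq\frac12-|B_{\beta_0}(r)|=\|r\beta_0\|$. By \eqref{eq:small}, $\langle\xi,\xi\rangle$ is at least an absolute constant $\delta_0>0$. Expand $\langle\xi,\xi\rangle$ using the two expressions for $\xi$. We find that $B_{\beta_1}$ or $B_{\beta_\infty}$ has inner product at least $\delta_0/8$ in absolute value with one of $B_{\alpha_0},B_{\alpha_1},B_{\alpha_\infty},B_{\beta_0}$. So there are boundedly many choices for a second coordinate of $\beta$, and two coordinates determine the third.
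\end{proof}

\section{Correspondences attached to a morphism $F_n\to Y$}\label{sec:correspondences}

We keep the following notation for the rest of the paper.

\begin{setup}\label{setup}
Let $f:F_n\to Y$ be a morphism, where $Y$ has genus $h\geq2$. Put $K=\C(Y)\subseteq\C(F_n)$ and $L=K(t)$. Let $X$ be the curve with function field $L$, let $g$ be its genus, and put $G=\Gal(L/\C(t))$. Then $f$ factors through a morphism $\pi:X\to Y$, whose degree we denote by $d$. Since $K$ and $t$ generate $L$, we have
\begin{equation}\label{eq:faithful}
\pi\circ\gamma\neq\pi\qquad\text{for all }1\neq\gamma\in G.
\end{equation}
\end{setup}

An irreducible curve $Z\subset X\times X$ that dominates both factors induces the endomorphism $T_Z=p_{1*}p_2^*$ of the Hodge structure $H^1(X,\Q)$. Here $p_1,p_2$ are the projections from the normalization $\widetilde Z$. We extend $Z\mapsto T_Z$ linearly. If $Z$ and $Z'$ have bidegrees $(m,m)$ and $(m',m')$, then the trace formula for correspondences \cite[Section 11.5]{BL} gives
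\begin{equation}\label{eq:intersection}
Z\cdot Z'=2mm'-\tr(T_ZT_{Z'}^\dagger).
\end{equation}
The adjoint $\dagger$ can be taken either for the intersection pairing or for the Hodge inner product, because morphisms of Hodge structures commute with $*$.

The endomorphism $P=\frac1d\pi^*\pi_*$ is the orthogonal projection onto $\pi^*H^1(Y)$. In particular, its diagonal entries $P_{\alpha\alpha}$ are non-negative.

\begin{lemma}\label{lem:psipi}
The function
\[\psi_\pi(\gamma)=\tr(P\gamma^*)=\sum_\alpha P_{\alpha\alpha}\,\alpha(\gamma)\]
on $G$ is real, $\psi_\pi(1)=2h$, and $\psi_\pi(\gamma)\leq2$ for $\gamma\neq1$. The set $\Sigma=\{\alpha:P_{\alpha\alpha}\neq0\}$ is stable under $\widehat\Z^\times$, has at most $2hM$ elements, and generates $\widehat G$.
\end{lemma}

\begin{proof}
The function is real since $P\gamma^*$ is defined over $\Q$. The divisor $X\times_YX$ has bidegree $(d,d)$ and induces $dP$. By \eqref{eq:faithful}, it does not contain the graph of any $\gamma\neq1$. So \eqref{eq:intersection} gives $0\leq2d-d\psi_\pi(\gamma)$.

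By Lemma \ref{lem:blocks}, the set $\Sigma$ is stable under $\widehat\Z^\times$, and $P$ is block diagonal with one block for each class. At most $2h$ blocks are non-zero, so $|\Sigma|\leq2hM$. Finally, if every $\alpha\in\Sigma$ is trivial on $\gamma$, then $\psi_\pi(\gamma)=2h>2$, and hence $\gamma=1$.
\end{proof}

To prove that $f$ is a quotient map, it is enough to show that every conjugate of $t$ over $K$ is an anharmonic transform of $t$, because then $j\in K$. So let $s$ be such a conjugate in an algebraic closure of $L$, and let $\tau$ be the $K$-embedding of $L$ with $\tau(t)=s$. The compositum $L\,\tau(L)$ is the function field of an irreducible component $Z$ of $X\times_YX$, where $p_1^*$ is the inclusion and $p_2^*=\tau$. Let $S\subseteq G\times G$ be the stabilizer of $Z$, and put $W=\widetilde Z/S$.

\begin{lemma}\label{lem:component}
With this notation, the following statements hold.
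\begin{enumerate}[label=(\arabic*)]
\item The maps $p_1$ and $p_2$ have the same degree $m\leq d$, and both projections $S\to G$ are injective.
\item The functions $t$ and $s$ lie in $\C(W)$, and both have degree $m|G|/|S|$ on $W$. If $\alpha,\beta\in\widehat G$ satisfy $\alpha(\gamma)=\beta(\delta)$ for all $(\gamma,\delta)\in S$, then
\[t^*\alpha=s^*\beta\quad\text{in }\Div(W)\otimes\R/\Z.\]
\item Put $T=T_Z$ and $\lambda=\sum_{\alpha,\beta}|T_{\alpha\beta}|^2$. Then $2hm^2\leq\lambda\leq|G|m^2$. The function
\[\psi_Z(\gamma,\delta)=\sum_{\alpha\sim\beta}|T_{\alpha\beta}|^2\,\alpha(\gamma)^{-1}\beta(\delta)\]
on $G\times G$ is real and constant on the cosets of $S$. It equals $\lambda$ on $S$ and is at most $2m^2$ outside $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The degrees are equal because $\pi p_1=\pi p_2$. If $(1,\delta)\in S$, then $\pi\delta p_2=\pi p_1=\pi p_2$, so $\delta=1$ by \eqref{eq:faithful}. The same argument applies to $(\gamma,1)$.

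(2) The group $S$ acts faithfully on $\widetilde Z$ and fixes $t$ and $s$, both of which have degree $m|G|$ on $\widetilde Z$. For $\alpha,\beta$ as in the statement, the function $w=p_1^*u_\alpha/p_2^*u_\beta$ is $S$-invariant. On $W$ we have
\[\divi(w)=\tfrac1n t^*\divi(u_\alpha^n)-\tfrac1n s^*\divi(u_\beta^n),\]
and the left side has integer coefficients.

(3) We have $T\pi^*=p_{1*}p_1^*\pi^*=m\pi^*$, so $\lambda\geq2hm^2$. The maps $p_2^*$ and $p_{1*}$ have operator norm $\sqrt m$, so $\lambda\leq2gm^2\leq|G|m^2$. The translate $(\gamma,\delta)Z$ induces $(\gamma^*)^{-1}T\delta^*$. By \eqref{eq:intersection} and Lemma \ref{lem:blocks},
\[(\gamma,\delta)Z\cdot Z=2m^2-\psi_Z(\gamma,\delta).\]
The remaining claims follow, since distinct irreducible curves meet non-negatively.
\end{proof}

\section{Fermat curves of prime degree}\label{sec:prime}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
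We use Setup \ref{setup} with $n=p\geq23$. The group $G$ has order $p$ or $p^2$. If $d=1$, then $t\in K$ and we are done, so assume $d>1$. We first bound $d$ from above and $h$ from below. Fix $\alpha\in\Sigma$.

\smallskip
\noindent{\bf Case 1:} $|G|=p^2$, so that $X=F_p$. For every $r\in\F_p^\times$, the block of $P$ belonging to the class of $r\alpha$ is a non-zero projection. By Lemma \ref{lem:primeclasses} this gives $\sum_{\sigma\in S_3}P_{r\sigma\alpha,r\sigma\alpha}\geq1$. Hence one of the lines $\ell=\F_p\cdot\sigma\alpha$ satisfies
\[\sum_{0\neq\beta\in\ell}P_{\beta\beta}\geq\frac{p-1}6.\]
Sum $\psi_\pi$ over the subgroup $\ell^\perp\subset G$, which has order $p$. Lemma \ref{lem:psipi} gives
\[\frac{p(p-1)}6\leq2h+2(p-1),\qquad\text{that is,}\qquad 2h-2\geq\frac{p(p-13)}6.\]
Thus $h\geq20$. Since $2g-2=p(p-3)$, the Riemann--Hurwitz formula gives $d\leq6(p-3)/(p-13)\leq12$. In this case we put $\Theta=S_3$.

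\smallskip
\noindent{\bf Case 2:} $|G|=p$, so that $\widehat G=\F_p\cdot\alpha$ and $2g=p-1$. The group $U=\{r\in\F_p^\times:r\alpha\sim\alpha\}$ preserves the multiset of coordinates of $\alpha$ and acts freely on their values. So $|U|$ is $1$ or $3$. The projection $P$ has $(p-1)/|U|$ non-zero blocks, while its rank is $2h<p-1$. Hence $|U|=3$, and $\alpha=(a,ra,r^2a)$ for some $r$ of order $3$. In particular $p\equiv1\pmod3$, so $p\geq31$. We obtain
\[h\geq\frac{p-1}6\geq5,\qquad d\leq\frac{3(p-3)}{p-7}<4.\]
The group $U$ acts on $\widehat G$ by cyclic permutations of the coordinates. In this case we put $\Theta=A_3$.

\smallskip
In both cases $\Theta$ acts on $\widehat G$, equivalent elements of $\widehat G\cap\TT'$ lie in the same $\Theta$-orbit, and
\begin{equation}\label{eq:numerical}
\frac1p+\frac1h<\frac1{|\Theta|}.
\end{equation}
Let $s$ be a conjugate of $t$ over $K$, and use the notation of Lemma \ref{lem:component}. For $\sigma\in\Theta$, consider the subgroup
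\[S_\sigma=\{(\gamma,\delta)\in G\times G:\beta(\gamma)=(\sigma\beta)(\delta)\text{ for all }\beta\in\widehat G\},\]
which has order $|G|$. The average of $\psi_Z$ over $S_\sigma$ is $\sum_\beta|T_{\beta,\sigma\beta}|^2$. These averages add up to at least $\lambda$, so we can choose $\sigma$ for which the average is at least $\lambda/|\Theta|$.

Suppose that $S_\sigma\not\subseteq S$. Then $S\cap S_\sigma$ has index at least $p$ in $S_\sigma$, and Lemma \ref{lem:component}(3) gives
\[\frac\lambda{|\Theta|}\leq\frac\lambda p+2m^2\leq\lambda\Bigl(\frac1p+\frac1h\Bigr).\]
This contradicts \eqref{eq:numerical}. Hence $S_\sigma\subseteq S$, and Lemma \ref{lem:component}(1) gives $S=S_\sigma$. By Lemma \ref{lem:component}(2), there is an anharmonic transform $s'$ of $s$ such that $t$ and $s'$ have degree $m\leq d<p$ on $W$ and
\[t^*\beta=s^*(\sigma\beta)=(s')^*\beta\qquad\text{for all }\beta\in\widehat G.\]

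Consider a point of $W$ at which $t$ takes the value $i\in\{0,1,\infty\}$ with multiplicity $e$. The coefficient $e\alpha_i$ of $t^*\alpha$ at this point is non-zero. So $s'$ takes a value $k\in\{0,1,\infty\}$ there, with some multiplicity $e'$, and $e\beta_i=e'\beta_k$ for all $\beta\in\widehat G$. In Case 1 this forces $i=k$ and $e=e'$. In Case 2 it gives $e^3\equiv e'^3\pmod p$. Since $e,e'\leq3$ and $p\geq31$, we again get $e=e'$, and then $i=k$.

The same argument applies with $t$ and $s'$ exchanged. Thus $t$ and $s'$ have the same fibres over $0,1,\infty$, counted with multiplicity, and so $t=s'$. Every conjugate of $t$ over $K$ is therefore an anharmonic transform of $t$, and $f$ is a quotient map.
\end{proof}

\section{Fermat curves of arbitrary degree}\label{sec:general}

For general $n$ we know only that the classes are bounded in size, so we have no explicit subgroups over which to average. The following lemma takes their place. Like Delsarte's method in coding theory \cite{Delsarte}, it plays a one-sided bound on a function against the positivity of its Fourier coefficients.

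\begin{lemma}\label{lem:uncertainty}
Let $A$ be a finite abelian group, and let $\psi=\sum_\chi w_\chi\chi$ be a real-valued linear combination of characters of $A$ with all $w_\chi\geq0$. Put $\lambda=\psi(1)$. Let $\kappa,c\geq1$, and suppose that at most $\kappa\lambda$ of the $w_\chi$ are non-zero and that $\psi(a)\leq c$ for all $a\neq1$. If $\lambda\geq4\kappa c^2$, then $|A|\leq16\kappa^2c\lambda$.
\end{lemma}

\begin{proof}
Put $N=|A|$. We may assume that $N\geq\lambda$. Every power $\psi^k$ has non-negative Fourier coefficients, so $\sum_a\psi(a)^k\geq0$. For odd $k$, the negative terms of this sum are therefore outweighed by the positive ones, and
\[\sum_a|\psi(a)|^k\leq2(\lambda^k+c^kN).\]
On the other hand, $\sum_\chi w_\chi=\lambda$, so Parseval's identity and the Cauchy--Schwarz inequality give $\sum_a\psi(a)^2=N\sum_\chi w_\chi^2\geq N\lambda/\kappa$. Applying Cauchy--Schwarz again, we get
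\[\frac{N^2\lambda^2}{\kappa^2}\leq\sum_a|\psi(a)|\cdot\sum_a|\psi(a)|^3\leq8cN(\lambda^3+c^3N).\]
Since $8\kappa^2c^4\leq\lambda^2/2$, this implies $N\lambda^2\leq8\kappa^2c\lambda^3+N\lambda^2/2$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:bounded}
There are absolute constants $h_1,C_1\in\Z_{>0}$ with the following property. In Setup \ref{setup}, suppose that $h\geq h_1$. Then for every conjugate $s$ of $t$ over $K$, the functions $t$ and $s$ have the same degree on the curve $W$, this degree is at most $C_1$, and
\[t^*\widehat G\subseteq s^*\widehat G\quad\text{in }\Div(W)\otimes\R/\Z.\]
\end{proposition}

\begin{proof}
First apply Lemma \ref{lem:uncertainty} to $\psi_\pi$, with $\lambda=2h$, $\kappa=M$ and $c=2$. For $h\geq8M$ we get
\[|G|\leq Dh,\qquad\text{where }D=64M^2.\]
The Riemann--Hurwitz formula then gives $d\leq(2g-2)/(2h-2)\leq|G|/h\leq D$.

Next view $\psi_Z$ as a function on $A=(G\times G)/S$, with $\lambda$ as in Lemma \ref{lem:component}(3). The number of its non-zero Fourier coefficients is at most $M|G|\leq MDh\leq MD\lambda$. So Lemma \ref{lem:uncertainty} applies with $\kappa=MD$ and $c=2D^2$, provided that $2h\geq4\kappa c^2$. It gives
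\[\frac{|G|^2}{|S|}\leq16\kappa^2c\lambda\leq16\kappa^2cD^2|G|.\]
Hence $m|G|/|S|\leq16\kappa^2cD^3$, which bounds the degrees.

Finally, the second projection $S\to G$ is injective. So for each $\alpha\in\widehat G$ there is a $\beta\in\widehat G$ with $\alpha(\gamma)=\beta(\delta)$ on $S$, and Lemma \ref{lem:component}(2) gives $t^*\alpha=s^*\beta$.
\end{proof}

The degrees are now bounded while $\widehat G$ is large. This allows us to turn the relations modulo $\Z$ into equalities of divisors. We call $\theta\in\C(t)$ a \emph{primitive unit} if its divisor is $\nu_0[0]+\nu_1[1]+\nu_\infty[\infty]$ with $\gcd(\nu_0,\nu_1,\nu_\infty)=1$.

\begin{proposition}\label{prop:dichotomy}
There is an absolute constant $h_0$ such that, if $h\geq h_0$ in Setup \ref{setup}, then one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Every conjugate of $t$ over $K$ is an anharmonic transform of $t$.
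\item There is a primitive unit $\theta$ all of whose conjugates over $K$ have the form $c\,\theta^{\pm1}$ with $c\in\C^\times$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose not. Then there is a sequence of morphisms $f_i$, whose targets have genus at least $h_1$ and tending to infinity, for which both (i) and (ii) fail. Let $G_i$ be the corresponding groups.

For each $f_i$ and each conjugate $s$, at most $6C_1$ points of $W$ are mapped to $\{0,1,\infty\}$ by $t$ or by $s$. Number these points. Then $t^*$ and $s^*$ are given by a pair $(R,R')$ of integer matrices with $3$ columns, at most $6C_1$ rows, and entries between $0$ and $C_1$. There are finitely many such pairs. After passing to a subsequence, the set $\mathcal P$ of pairs that arise from the conjugates of $t$ is the same for all $f_i$.

The closed subgroups of $\TT$ satisfy the descending chain condition. So we can choose a closed subgroup $\mathcal G$ that is minimal among those containing $\widehat G_i$ for infinitely many $i$. We keep only these indices $i$. Since $|G_i|\to\infty$, the Lie algebra $\mathfrak g$ of $\mathcal G$ is a non-zero rational subspace of the plane $\{\nu\in\R^3:\nu_0+\nu_1+\nu_\infty=0\}$.

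For $(R,R')\in\mathcal P$, the closed subgroup $\{\alpha\in\mathcal G:R\alpha\in R'\mathcal G\}$ contains every $\widehat G_i$ by Proposition \ref{prop:bounded}. By minimality it equals $\mathcal G$. Thus $R\mathcal G\subseteq R'\mathcal G$, and so $R\mathfrak g\subseteq R'\mathfrak g$. Fix one of the $f_i$. For every conjugate $s$ of $t$, we have shown that
\[t^*\mathfrak g\subseteq s^*\mathfrak g\quad\text{in }\Div(W)\otimes\R.\]

\smallskip
\noindent{\bf Case 1:} $\dim\mathfrak g=2$. The divisors of $t$ and $1-t$ on $W$ are real, and hence rational, linear combinations of the divisors of $s$ and $1-s$. Therefore $dt/t$ and $dt/(1-t)$ are linear combinations of $ds/s$ and $ds/(1-s)$ with constant coefficients. Taking their ratio shows that $t$ is a M\"obius function of $s$. Since $t^{-1}\{0,1,\infty\}\subseteq s^{-1}\{0,1,\infty\}$, this M\"obius transformation is anharmonic. So (i) holds.

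\smallskip
\noindent{\bf Case 2:} $\dim\mathfrak g=1$. Then $\mathfrak g$ is spanned by the divisor $\nu$ of a primitive unit $\theta$, and $t^*\nu=q\,s^*\nu$ for some $q\in\R$. Add up the absolute values of the coefficients on each side. Since $t$ and $s$ have the same degree, we get $q=\pm1$. Hence $\theta(s)=c\,\theta(t)^{\pm1}$, and (ii) holds.

\smallskip
Both cases contradict the choice of the $f_i$.
\end{proof}

We now describe the ramification of a primitive unit $\theta:\PP^1\to\PP^1$. If $\deg\theta=1$, we scale $\theta$ so that it is anharmonic. If $\deg\theta\geq2$, then all three $\nu_i$ are non-zero. So $d\theta/\theta$ has three simple poles and exactly one zero, and we scale $\theta$ to take the value $1$ at this zero. We call $\theta$ \emph{normalized} once it has been scaled in this way. For normalized $\theta$, the extension $\C(F_n)/\C(\theta)$ is unramified outside $0,1,\infty$.

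\begin{lemma}\label{lem:intermediate}
Let $\theta$ be a normalized primitive unit of degree $k\geq3$, and let $E$ be a field with $\C(\theta)\subseteq E\subseteq\C(F_n)$. If $E/\C(\theta)$ is ramified over $\theta=1$, then $t\in E$.
\end{lemma}

\begin{proof}
Replacing $\theta$ by $1/\theta$ if necessary, we may assume that it has one pole, of order $k$, and two zeros, of coprime orders $l$ and $k-l$. The monodromy group of $\theta$ is generated by a $k$-cycle and a transposition whose product has cycle lengths $l$ and $k-l$. Up to conjugation these are $(1\,2\,\ldots\,k)$ and $(1\ \,l+1)$. They generate $S_k$ because $\gcd(l,k)=1$.

Let $\Pi$ be the fundamental group of $\PP^1\setminus\{0,1,\infty\}$. Let $\Pi_F,\Pi_E,\Pi_t$ be the subgroups corresponding to $\C(F_n)$, $E$ and $\C(t)$. Then $\Pi_t$ is the preimage of $S_{k-1}$, and $\Pi_F$ is normal in $\Pi_t$. Since $k\geq3$, some conjugate of the loop around $1$ maps to a transposition in $S_{k-1}$. It lifts to a loop on the $t$-line around a point other than $0,1,\infty$, so it lies in $\Pi_F$. The image of $\Pi_F$ is thus a normal subgroup of $S_{k-1}$ containing a transposition, and it equals $S_{k-1}$.

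Suppose that $t\notin E$. Then the image of $\Pi_E$ strictly contains $S_{k-1}$, so it is transitive. Hence $E\otimes_{\C(\theta)}\C(t)$ is a field, equal to $E(t)$. Any place of $E$ over $\theta=1$ and any place of $\C(t)$ over $\theta=1$ therefore have a common extension to $\C(F_n)$. Since $k\geq 3$, we can choose the place of $\C(t)$ to be unramified over $\C(\theta)$. The common extension is then also unramified over $\C(\theta)$. So $E$ is unramified over $\theta=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_0$ be the least common multiple of all $N$ with $\varphi(N)\leq2h_0M$. We use Setup \ref{setup}.

Suppose first that $h<h_0$. By Lemma \ref{lem:psipi}, every $\alpha\in\Sigma$ satisfies $\varphi(\ord\alpha)\leq|\Sigma|\leq2h_0M$, and $\Sigma$ generates $\widehat G$. So the exponent of $G$ divides $\gcd(n,n_0)$. Hence $L\subseteq\C(F_{\gcd(n,n_0)})$ and (c) holds.

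Now suppose that $h\geq h_0$. In case (i) of Proposition \ref{prop:dichotomy} we have $j\in K$, and (a) holds. So assume that we are in case (ii), and normalize $\theta$. The field $K_1=K(\theta)$ is Galois over $K$, and its Galois group acts faithfully on $\C(\theta)$ by maps $\theta\mapsto c\,\theta^{\pm1}$. These maps preserve the branch locus of $K_1/\C(\theta)$. This locus is contained in $\{0,1,\infty\}$, and it contains $1$ because $K_1$ has positive genus. Hence $c=1$. Either $K_1=K$, or $K$ is the fixed field of an involution $\iota$ of $K_1$ with $\iota(\theta)=1/\theta$. We distinguish three cases.

\smallskip
\noindent{\bf Case 1:} $\deg\theta=1$. Then $\theta$ and $1/\theta$ are both anharmonic transforms of $t$. So $j\in K$ and (a) holds.

\smallskip
\noindent{\bf Case 2:} $\deg\theta\geq3$. By Lemma \ref{lem:intermediate} we have $t\in K_1$. Suppose that $K_1\neq K$. The field $\iota(\C(t))$ contains $\C(\theta)$ and is ramified over $\theta=1$, so it also contains $t$. Comparing degrees over $\C(\theta)$ gives $\iota(\C(t))=\C(t)$. Then $\iota$ acts on the $t$-line and exchanges the zeros and the poles of $\theta$. This is impossible, since there are three of these points in total. Hence $t\in K$ and (a) holds.

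\smallskip
\noindent{\bf Case 3:} $\deg\theta=2$. After composing $f$ with an automorphism of $F_n$, and inverting $\theta$ if necessary, we have $\theta=4t(1-t)$. Then $j\in\C(\theta)\subseteq K_1$, so $\C(F_n)/K_1$ is Galois. If $K_1=K$, then (a) holds. Otherwise $f$ is a quotient map followed by a morphism of degree $2$, and we prove the rest of (b).

Let $\zeta$ be a primitive $n$-th root of unity. The group $\Gal(\C(F_n)/\C(\theta))$ is generated by
\[a:(x,y)\mapsto(\zeta x,y),\qquad b:(x,y)\mapsto(x,\zeta y),\]
and the exchange of $x$ and $y$. The inertia groups over $\theta=0$ are $\langle a\rangle$ and $\langle b\rangle$, and those over $\theta=1$ have order $2$. Every inertia group over $\theta=\infty$ contains the central subgroup $\langle ab\rangle$ with index $2$.

Let $K_2\subseteq\C(F_n)$ be the Galois closure of $K_1/\C(\theta)$, and put $\Gamma=\Gal(K_2/\C(\theta))$. Since $\iota$ preserves $K_1$ and $\C(\theta)$, it extends to an automorphism of $K_2$. Conjugation by this extension is an automorphism of $\Gamma$ that exchanges the inertia groups over $0$ with those over $\infty$. Squares of inertia elements over $\infty$ are central, so the image of $a^2$ in $\Gamma$ is central too. As $a$ and $b$ are conjugate, $a^2b^{-2}$ acts trivially on $K_2$.

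Suppose that $n$ is odd. Then $a$ and $b$ have the same image in $\Gamma$, so $\Gamma$ is abelian. Its inertia group over $0$ has odd order, and hence so does its inertia group over $\infty$. These two groups generate $\Gamma$, so $|\Gamma|$ is odd. Then $K_2$ is unramified over $\theta=1$, a contradiction.

Therefore $n$ is even. The fixed field of $a^2b^{-2}$ is then $\C(xy,x^{n/2})$, which is the function field of $D_n$ under \eqref{eq:Dn}. It contains $K$, so (b) holds.
\end{proof}

\begin{remark}\label{rem:example}
Case (b) cannot be omitted. Let $n$ be even, and put $z=4^{1/n}xy$ and $w=1-2t$. These functions map $F_n$ onto the hyperelliptic curve $w^2=1-z^n$, which has genus $n/2-1$. If $c^{n/2}=-1$, then
\[(z,w)\longmapsto\bigl(c/z,\ \sqrt{-1}\,w/z^{n/2}\bigr)\]
is an involution of this curve with at most $4$ fixed points. The quotient $Y$ has genus at least $(n-4)/4$. Quotients of this kind were studied by Tautz, Top and Verberkmoes \cite{TTV}. The involution sends $\theta=z^n$ to $1/\theta$, so it does not fix $j=(4-\theta)^3/(4\theta^2)$. Hence $F_n\to Y$ is not a quotient map. For large $n$ it does not fall under (c) either, because the genus of $Y$ exceeds that of $F_{n_0}$.
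\end{remark}

We close with the cases that remain. The proof of Proposition \ref{prop:dichotomy} is by contradiction, and as written it gives no value for $h_0$ or $n_0$. In prime degree, Theorem \ref{thm:prime} leaves $p\in\{5,7,11,13,17,19\}$. For these primes the Jacobian of $F_p$ has factors whose dimension $h\geq2$ is too small for \eqref{eq:numerical} to hold, and we have not decided whether every morphism from $F_p$ to a curve of genus $\geq2$ is a quotient map.

\begin{thebibliography}{99}

\bibitem{Aoki} N.~Aoki, \emph{Simple factors of the Jacobian of a Fermat curve and the Picard number of a product of Fermat curves}, Amer. J. Math. 113 (1991), 779--833.

\bibitem{BGGP} M.~H. Baker, E.~Gonz\'alez-Jim\'enez, J.~Gonz\'alez, and B.~Poonen, \emph{Finiteness results for modular curves of genus at least 2}, Amer. J. Math. 127 (2005), 1325--1387.

\bibitem{BL} C.~Birkenhake and H.~Lange, \emph{Complex abelian varieties}, 2nd ed., Grundlehren Math. Wiss. 302, Springer, 2004.

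\bibitem{Delsarte} P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{Gross} B.~H. Gross, \emph{On the periods of abelian integrals and a formula of Chowla and Selberg}, with an appendix by D.~E. Rohrlich, Invent. Math. 45 (1978), 193--211.

\bibitem{HS} A.~Howard and A.~J. Sommese, \emph{On the theorem of de Franchis}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 10 (1983), 429--436.

\bibitem{Kani} E.~Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. 85 (1986), 185--198.

\bibitem{KR} N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. 30 (1978), 1183--1205.

\bibitem{Poonen} B.~Poonen, \emph{Gonality of modular curves in characteristic $p$}, Math. Res. Lett. 14 (2007), 691--701.

\bibitem{TTV} W.~Tautz, J.~Top, and A.~Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. 43 (1991), 1055--1064.

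\bibitem{Tzermias} P.~Tzermias, \emph{The group of automorphisms of the Fermat curve}, J. Number Theory 53 (1995), 173--178.

\end{thebibliography}

\end{document}
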